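\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\range}{{\mathcal R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\findemo}{\hfill $\square$\par\medskip}

\begin{document}

\title[Range of super-Brownian motion at second order]{Second order properties of the range of super-Brownian motion}
\author{Claude}
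\date{Autonomous unpublished manuscript}

\begin{abstract}
Delmas obtained the leading term of the volume of the $\eps$-neighborhood of the range of super-Brownian motion in $\R^d$, $d\geq 4$. We find the next term in each of these dimensions, for super-Brownian motion, for the Brownian snake and for the integrated super-Brownian excursion. For $d=4,5$ we get an almost sure expansion with a non-degenerate random coefficient. For $d\geq 6$ we get a central limit theorem, with a logarithmic correction and explicit constants when $d=6$. We also characterize the initial measures for which the leading term is valid from time $0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=(X_t,t\geq 0)$ be a super-Brownian motion in $\R^d$. Its excursions are described by the Brownian snake of Le Gall \cite{lg}, and an excursion conditioned on its total occupation mass gives the integrated super-Brownian excursion (ISE) of Aldous \cite{al}. Write $A^\eps$ for the $\eps$-neighborhood of a set $A$ and $|A|$ for its Lebesgue measure. Tribe \cite{tr} (see also Kallenberg \cite{ka}) recovered $X_t$ from the volume of the neighborhoods of its support. Delmas \cite{de} did the same for the range $\range_t$, the closure of $\bigcup_{s\geq t}\supp X_s$. He proved that for $d\geq4$, $t>0$ and any Borel set $A$, a.s.
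\begin{equation}\label{eq:lln}
\lim_{\eps\to0}\varphi(\eps)\,|\range_t^\eps\cap A|=C_0\int_t^\infty X_s(A)\,ds,
\end{equation}
where $\varphi(\eps)=\eps^{4-d}$ if $d\geq5$ and $\varphi(\eps)\sim\log(1/\eps)$ if $d=4$. He also treated the snake and ISE. His proof bounds the error by a small power of $\eps$, or by a negative power of $\log(1/\eps)$ when $d=4$.

We determine the exact order and the limiting behavior of this error for every $d\geq 4$. The result is simplest for the range $\range$ of the snake conditioned to have duration one, which up to a dilation is the support of ISE. With $L=\log(1/\eps)$, we show that
\begin{align*}
d=4:&\qquad |\range^\eps|=\frac{\pi^2}{L}+\frac{\pi^2\log L+\Gamma+o(1)}{L^2}\quad\text{a.s.},\\
d=5:&\qquad |\range^\eps|=C_0\,\eps+\Gamma\eps^2+o(\eps^2)\quad\text{a.s.},\\
d=6:&\qquad \frac{|\range^\eps|-12\pi^3\eps^2}{\eps^4\sqrt L}\longrightarrow144\pi^3\,\cn\quad\text{in law},\\
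d\geq7:&\qquad \frac{|\range^\eps|-C_0\,\eps^{d-4}}{\eps^{d-2}}\longrightarrow\varsigma_d\,\cn\quad\text{in law}.
\end{align*}
Here $\Gamma$ is a non-constant random variable, $\varsigma_d>0$, and $\cn$ is standard normal. For $X$ the corresponding statements hold for every finite initial measure, every $t>0$ and every Borel set $A$.

The same three regimes were found by Le Gall \cite{lgw} for the Wiener sausage, with critical dimension $3$. Dimension $6$ is also where the renormalization of the self-intersection local time of $X$ breaks down, see Rosen \cite{ro}. The closest fluctuation result that we know for a branching range concerns the lattice, where the law of large numbers is due to Le Gall and Lin \cite{ll}. Bai and Hu \cite{bh} count the new sites visited by a walk indexed by an infinite tree. They prove that the variance is linear for $d>8$ and obtain a central limit theorem for $d>16$. They conjecture linear variance for $d\geq7$, and their heuristic gives a logarithmic factor for $d=6$. Our theorems establish these thresholds in the continuum. They do not imply the lattice statements.

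The paper is arranged as follows. Section \ref{sec:prel} collects facts on the snake, and writes the indicator that a ball is hit as a stochastic integral. Explicit representations of this kind go back to Evans and Perkins \cite{ep2}.

Section \ref{sec:main} contains the theorems and a proposition giving the moment bounds on which they rest. There we also show that \eqref{eq:lln} holds at $t=0$ if and only if $\varphi(\eps)|(\supp X_0)^\eps|\to0$. We do not consider the second order term for $X$ at $t=0$.

The moment bounds are proved in section \ref{sec:mom}. The rest of the work is the study of the integrand of our stochastic integral. For $d=4,5$ it converges after normalization (section \ref{sec:low}). For $d\geq6$ it oscillates on small scales, and a martingale central limit theorem applies (section \ref{sec:high}). Section \ref{sec:ise} deals with ISE. Two analytic lemmas are left to the appendix.

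\section{Preliminaries on the snake and its martingale measure}\label{sec:prel}

Throughout, $d\geq4$. Let $p_r$ and $P_r$ be the Brownian density and semigroup, and let $G=\int_0^\infty p_r\,dr$. We also write $G$ for convolution with $G$, and $\nu(g)=\int g\,d\nu$. The ball $B(x,\rho)$ is open and $\B=B(0,1)$. We take $A^\eps$ to be open too, which changes it only by a Lebesgue null set. The letter $c$ denotes constants that do not depend on $\eps$.

\subsection{The Brownian snake and super-Brownian motion}
We use the normalization of \cite{de}, and refer to \cite{lg,pe} for background. Under the excursion measure $\N_z$, the snake $W$ has lifetime process $\zeta$, duration $\sigma$ and tip $\hat W$. Let $l^s$ be the local time of $\zeta$ at level $s$. Set $Y_s(g)=\int g(\hat W_\tau)\,dl^s_\tau$ for $s>0$, and $Y_0=0$. Let $(\cf_s)$ be the filtration of $Y$. We have $\N_z[Y_s\neq0]=1/(2s)$ and $\N_z[Y_s(g)]=P_sg(z)$. The function $v(s,z)=\N_z[1-e^{-Y_s(g)}]$ is the mild solution of $\partial_sv=\frac12\Delta v-2v^2$, $v(0)=g$.

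Under $\P_\nu$, where $\nu\neq0$ is a finite measure, $X$ is the sum of the processes $Y(W^i)$ over a Poisson measure with intensity $\int\nu(dz)\N_z$. Under $\N_z$, the process $Y$ is Markov with the kernels of $X$. For either process we set
\[
\mu_t=\int_t^\infty X_s\,ds,\qquad \range_t=\supp\mu_t .
\]
By continuity of the process, this is the range defined in the introduction. Thus $y\in\range_t^\eps$ if and only if $\mu_t(B(y,\eps))>0$. Under $\N_z$, the set $\range=\range_0$ is the range of the snake, and $\mu_0(1)=\sigma$.

Let $M$ be the martingale measure of $X$. The integral $M(H)=\iint H(s,x)M(ds,dx)$ of a predictable $H$ has bracket $4\int X_s(H(s)^2)ds$. Under $\N_z$ it is defined on $(a,\infty)$ by the Markov property, and then on $(0,\infty)$ by letting $a\downarrow0$. For a time interval $I$ we have
\[
\N_z[M(H\ind_I)^2]=4\|H\|_I^2,\qquad\text{where}\quad\|H\|_I^2=\N_z\Big[\int_IY_s(H(s)^2)\,ds\Big].
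\]
We omit $I$ when $I=(0,\infty)$. If $H=g(x)$ is deterministic, then $\|H\|^2=G[g^2](z)$. For bounded $g$, with bounded support in the second formula, the Green function representation gives under $\N_z$
\begin{equation}\label{eq:green}
Y_t(g)=M\big(P_{t-s}g\,\ind_{\{s\leq t\}}\big),\qquad \mu_t(g)=M\big(P_{(t-s)_+}Gg\big).
\end{equation}

We quote three results. By Dawson, Iscoe and Perkins \cite[section 3]{dip}, for $t>0$ and $R\geq2\sqrt r$,
\begin{gather}
\N_0[Y_t(B(y,\eps))>0]\leq c\,t^{-d/2}\eps^{d-2},\label{eq:dip1}\\
\N_0[Y_s(B(0,R)^c)>0\text{ for some }s\leq r]\leq c\,r^{-1}e^{-R^2/4r}.\label{eq:dip2}
\end{gather}
By Evans and Perkins \cite{ep1}, the laws of $X_t$ under $\P_\nu$ and of $X_{t'}$ under $\P_{\nu'}$ are equivalent for all $t,t'>0$ and $\nu,\nu'\neq0$.

\subsection{The snake seen from a typical point}\label{sec:spine}
Let $\Q^s_z$ be the probability measure $\N_z(dW)\,dl^s_\tau$. Under it we write $\xi=W_\tau$ and $x=\xi_s$. The path $\xi$ is a Brownian motion on $[0,s]$ started at $z$. Given $\xi$, the subtrees branching off $\xi$ form a Poisson measure with intensity $4\,db\,\N_{\xi_b}$ (see \cite{lg,dl}). We write $\|\cdot\|_{(s)}$ for the norm of $L^2(\Q_0^s)$. Under $\N_0$ we thus have $\|H\|_I^2=\int_I\|H(s,x)\|_{(s)}^2ds$. Since $Y_s$ is $\cf_s$-measurable, replacing a variable $F_x$ by $\N_z[F_x\mid\cf_s]$ does not increase its norm in $L^2(\Q_z^s)$.

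Under $\bP$, let $\beta$ be a Brownian motion started at $0$, and let $\sum\delta_{(a_i,W^i)}$ be, given $\beta$, a Poisson measure with intensity $4\,da\,\N_{\beta_a}$. Let $\omega^\delta$ be the restriction of these data to $a\leq\delta$. The law $\bP$ is invariant under Brownian scaling. Under $\Q^s_z$, reading $\xi$ backwards and translating everything by $-x$ gives a copy of $\omega^s$.

\subsection{Hitting probabilities and a martingale representation}
Set
\[
u_\eps(r,x)=\N_x[0\in\range_r^\eps],\qquad u_\eps(x)=u_\eps(0,x).
\]
Then $u_\eps(r,x)\leq u_\eps(x)=\eps^{-2}u_1(x/\eps)$. The function $u_1$ is infinite on $\B$ and solves $\Delta u=4u^2$ for $|x|>1$. For $d\geq5$, the series in the appendix of \cite{de} gives, for $|x|\geq3$,
\begin{equation}\label{eq:u5}
u_1(x)=a_0|x|^{2-d}+\frac{2a_0^2}{(d-3)(d-4)}|x|^{6-2d}+O(|x|^{10-3d}),
\end{equation}
with $a_0>0$; the second coefficient is found by substitution. For $d=6$ one has $a_0=6$, see \cite{bdh}. For $d=4$ we set $a_0=1/2$. The constant $C_0$ is defined by $C_0G(x)=a_0|x|^{2-d}$. It equals $\pi^2$ for $d=4$ and $12\pi^3$ for $d=6$.

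Let $\eps\leq1/3$ and $L=\log(1/\eps)$. We use the following notation, with $q(x)=q(|x|)$ and $\tilde q(x)=\tilde q(|x|)$:
\[
\begin{array}{c|ccccc}
&\varphi&\eta&\theta&q(\rho)&\tilde q(\rho)\\ \hline
d\geq5&\eps^{4-d}&1/\varphi&\eps&\rho^{2-d}&\rho^{1-d}\\
d=4&L-\log L&1/\varphi&\eta&\rho^{-2}+\rho^{-9/4}&\rho^{-7/4}+\rho^{-3}
\end{array}
\]
We also put
\[
\bar u(r,x)=u_\eps(r,x)\ind_{\{|x|\geq3\eps\}},\qquad\bar u(x)=\bar u(0,x),\qquad e_\eps(r,x)=\varphi\,\bar u(r,x)-C_0P_rG(x).
\]
Lemma \ref{lem:u} in the appendix implies that for all $r$ and $x$,
\begin{equation}\label{eq:ub}
\bar u(r,x)\leq c\,\eta\,q(x),\qquad|e_\eps(r,x)|\leq c\,\theta\,\tilde q(x).
\end{equation}

Fix $t\geq0$. By the Markov property, the conditional probability of $\{y\notin\range_t^\eps\}$ given $\cf_s$ is
\[
Z_s(y)=\ind\Big\{\int_t^{s\vee t}Y_a(B(y,\eps))\,da=0\Big\}\exp\Big(-Y_s\big(u_\eps((t-s)_+,\cdot-y)\big)\Big).
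\]
We use the convention $0\cdot\infty=0$.

\begin{lem}\label{lem:rep}
If $u_\eps(t,z-y)<\infty$, then under $\N_z$,
\[
\ind_{\range_t^\eps}(y)=\iint Z_s(y)\,u_\eps((t-s)_+,x-y)\,M(ds,dx),
\]
and the integrand has finite norm.
\end{lem}

\noindent\textbf{Proof.} Let $g_n(s,x)=n\ind_{[t,n]}(s)\ind_{B(y,\eps)}(x)$ and
\[
v_n(s,x)=\N_x\Big[1-\exp\Big(-\int_0^\infty Y_a(g_n(s+a))da\Big)\Big]\leq n^2 .
\]
Put $Z^n_s=\exp(-\int_0^sY_a(g_n(a))da-Y_s(v_n(s)))$. The equation $v_n(s)=\int_s^\infty P_{a-s}[g_n(a)-2v_n(a)^2]da$ and It\^o's formula give $dZ_s^n=-Z^n_s\int v_n(s,x)M(ds,dx)$. Moreover $1-Z^n_a\to0$ in $L^2(\N_z)$ as $a\downarrow0$. Hence $1-Z_\infty^n=M(Z^nv_n)$.

As $n\to\infty$ the left side increases to $\ind_{\range^\eps_t}(y)$, and it converges in $L^2(\N_z)$. So $Z^nv_n$ converges in norm, and it is enough to identify its pointwise limit. We have $Z^n_s\downarrow Z_s(y)$ and $v_n(s,x)\uparrow u_\eps((t-s)_+,x-y)$. This settles the points where the last quantity is finite. Up to a null set, the other points have $s>t$ and $x\in B(y,\eps)\cap\supp Y_s$. There $\int_t^sY_a(B(y,\eps))da>0$, so $Z_s^n$ is exponentially small in $n$ and $Z^n_sv_n\to0$.
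\findemo

\section{The second order term}\label{sec:main}

We work in one of two settings. Either $X$ is considered under $\P_\nu$ and $t>0$, or $X=Y$ is considered under $\N_0$ and $t\geq0$. For a bounded Borel function $f$ set
\[
V(f)=\int_{\range_t^\eps}f(y)\,dy,\qquad D_\eps(f)=\varphi\,V(f)-C_0\,\mu_t(f),\qquad\Theta_t(f)=\int_t^\infty\!\!\int f(x)M(ds,dx).
\]
Thus \eqref{eq:lln} says that $D_\eps(\ind_A)\to0$. The last integral is well defined because $X$ dies out. For $f\in C_b^2$ it equals $-X_t(f)-\frac12\mu_t(\Delta f)$.

We say that $\Xi_\eps$ converges stably to $m+S\cn$ if, for every real $\lambda$ and every integrable variable $U$, the integral of $Ue^{i\lambda\Xi_\eps}$ converges to that of $Ue^{i\lambda m-\lambda^2S^2/2}$. In other words, $\cn$ is a standard normal variable independent of the process.

\begin{theo}\label{th:high}
Let $f$ be a bounded Borel function.
\begin{itemize}
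\item[(i)] Let $d\geq7$. There are constants $\alpha_d,\gamma_d\in\R$ and $\varsigma_d>0$, depending only on $d$, such that stably
\[
\eps^{-2}D_\eps(f)\longrightarrow\alpha_d\,\Theta_t(f)+\gamma_d\,X_t(f)+\varsigma_d\sqrt{\mu_t(f^2)}\;\cn .
\]
\item[(ii)] Let $d=6$, $\varsigma_6=144\pi^3$ and $f_\eps(x)=\pi^{-3}\int_{\eps<|y|<1}f(x+y)|y|^{-6}dy$. Then stably
\[
L^{-1/2}\big[\eps^{-2}D_\eps(f)+60\pi^3\,\Theta_t(f_\eps)+6\pi^3X_t(f_\eps)\big]\longrightarrow\varsigma_6\sqrt{\mu_t(f^2)}\;\cn .
\]
\end{itemize}
\end{theo}

If $f$ is H\"older continuous, then $f_\eps-Lf$ is uniformly bounded, so $f_\eps$ may be replaced by $Lf$. The constants of (i) are given in \eqref{eq:gam} and \eqref{eq:alp}.

For the low dimensions, set
\[
k(x)=a_0^2|x|^{-4}\quad(d=5),\qquad k(x)=-\frac{b+\log|x|}{2|x|^2}\quad(d=4),
\]
where $b$ is the constant in \eqref{eq:u4}. For $s>t$, let $m_s(dy)=\int_t^sX_a(dy)\,da+GX_s(y)\,dy$. This is the conditional expectation of $\mu_t$ given the past at time $s$.

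\begin{theo}\label{th:low}
Let $d\in\{4,5\}$ and let $f$ be a bounded Borel function. Almost everywhere, $\varphi D_\eps(f)$ converges to a finite limit $\Gamma_t(f)$. If $f$ has bounded support, then
\begin{multline*}
\Gamma_t(f)=X_t(k*f)-\frac{C_0^2}2\int f(y)\,GX_t(y)^2\,dy\\
+\int_t^\infty\!\!\int\big[k*f(x)-C_0^2\,G(fm_s)(x)\big]M(ds,dx).
\end{multline*}
If moreover $f\geq0$ and $\int f>0$, then $\Gamma_t(f)$ is not a function of $X_t$.
\end{theo}

This expression is of the same type as the Tanaka formulas for renormalized self-intersection local times \cite{ale,ro}. We shall not use that connection.

Let $\N^{(r)}_0$ be the law of the snake conditioned on $\sigma=r$. The support of ISE is distributed as $\sqrt2\,\range$ under $\N_0^{(1)}$.

\begin{theo}\label{th:ise}
Under $\N_0^{(1)}$, let $D_\eps=\varphi|\range^\eps|-C_0$. If $d\in\{4,5\}$, then $\varphi D_\eps$ converges a.s. to a finite, non-constant random variable $\Gamma$. If $d\geq6$, then $D_\eps/b_\eps$ converges in law to $\varsigma_d\,\cn$, where $b_\eps=\eps^2\sqrt L$ for $d=6$ and $b_\eps=\eps^2$ for $d\geq7$.
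\end{theo}

In \cite{de}, the case $t=0$ of \eqref{eq:lln} is proved when $\eps^{\rho-d}|(\supp\nu)^\eps|\to0$ for some $\rho<4$. Here is the sharp condition.

\begin{prop}\label{prop:zero}
Let $d\geq4$. The convergence \eqref{eq:lln} with $t=0$ holds $\P_\nu$-a.s. for each Borel set $A$ if and only if $\varphi(\eps)|(\supp\nu)^\eps|\to0$.
\end{prop}

We now describe the decomposition used in all the proofs. Work under $\N_z$. Let $\psi$ be bounded with bounded support, and assume that $\int\psi(y)^2u_\eps(t,z-y)dy<\infty$. We can then integrate the identity of lemma \ref{lem:rep} against $\psi(y)dy$, as a Bochner integral in $L^2$. With \eqref{eq:green} this gives
\begin{equation}\label{eq:dec}
D_\eps(\psi)=M(H_1-H_2+H_3),
\end{equation}
where, writing $r=(t-s)_+$,
\begin{align*}
H_1(s,x)&=e_\eps(r)*\psi(x),\\
H_2(s,x)&=\varphi\int\psi(y)\,\bar u(r,x-y)(1-Z_s(y))\,dy,\\
H_3(s,x)&=\varphi\int_{B(x,3\eps)}\psi(y)Z_s(y)\,u_\eps(r,x-y)\,dy.
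\end{align*}
Note that $H_1$ and $H_2$ make sense without the integrability assumption, and that
\begin{equation}\label{eq:H2}
H_2(s,x)=\N_z[V(\psi_x)\mid\cf_s],\qquad\text{where}\quad\psi_x=\varphi\,\psi\,\bar u(r,x-\cdot).
\end{equation}

The singularity of $u_\eps$ appears only in $H_3$, and it is controlled by the isometry. Let $A\subset B(0,3\eps)$, and let $H_3^A$ be the part of $H_3$ coming from $x-y\in A$. The Cauchy--Schwarz inequality in $y$ and lemma \ref{lem:rep} give
\begin{equation}\label{eq:near}
\begin{split}
4\|H_3^A\|^2_{(0,s]}&\leq\varphi^2|A|\int\psi(y)^2\,\N_z[(1-Z_s(y))^2]\,dy\\
&\leq\varphi^2|A|\int\psi(y)^2u_\eps(t,z-y)\,dy.
\end{split}
\end{equation}

The other two terms are controlled by the next proposition, which is proved in section \ref{sec:mom}. Set $\Psi_*(z)=(1+|z|)^{-5/2}$ if $d\geq5$, and $\Psi_*=1$ if $d=4$.

\begin{prop}\label{prop:mom}
The following bounds hold uniformly in $t\geq0$ and $\eps\leq1/3$.
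\begin{itemize}
\item[(a)] If $|\psi|\leq\ind_\B$, then $\|H_1\|^2+\|H_2\|^2\leq c\,\theta^2\Psi_*(z)$ under $\N_z$.
\item[(b)] Let $s\leq T$ and $3\eps\leq\rho\leq1$. Let $\psi$ depend measurably on $x$ and satisfy $|\psi|\leq\ind_{B(x,\rho)}$. Then, with $c=c(d,T)$,
\begin{align*}
d\geq5:&\quad\|\mu_t(\psi)\|_{(s)}+\varphi\|V(\psi)\|_{(s)}\leq c\rho^4,&&\|D_\eps(\psi)\|_{(s)}\leq c\,\eps\rho^3,\\
d=4:&\quad\|\mu_t(\psi)\|_{(s)}\leq c\rho^{7/2},&&\|D_\eps(\psi)\|_{(s)}\leq c\,\eta\,\rho^{5/2}.
\end{align*}
The bounds on $\mu_t$ hold for all $\rho\leq1$. The bounds with $\rho=1$ also hold if $B(x,1)$ is replaced by any fixed unit ball.
\end{itemize}
\end{prop}

We shall apply (b) to functions supported in a fixed bounded set, by cutting them into the shells $\rho/2\leq|y-x|<\rho$, $\rho=1,1/2,1/4,\dots$, and a remainder covered by finitely many fixed unit balls. Sums over $\rho$ always run over these dyadic values.

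\medskip
\noindent\textbf{Proof} of proposition \ref{prop:zero}. Let $S=\supp\nu$. Suppose that \eqref{eq:lln} holds at $t=0$. Since $S\subset\range_0$, the choice $A=S^\delta$ gives $\limsup\varphi|S^\eps|\leq C_0\mu_0(S^\delta)<\infty$. Hence $|S|=0$, so $\mu_0(S)=0$ a.s. Letting $\delta\to0$ gives the condition.

Conversely, assume the condition. Then $S$ is bounded, so $\range_0$ is compact and we may take $A$ bounded. The lower bound follows from \eqref{eq:lln} by letting $t\downarrow0$. For the upper bound, let $z_i$ be the starting points of the snakes $W^i$ that make up $X$. We have
\[
\varphi|\range_0^\eps\cap A|\leq\varphi|S^{3\eps}|+C_0\mu_0(A)+\sum_iD_\eps\big(\ind_{A\setminus B(z_i,3\eps)}\big)(W^i).
\]
A covering argument gives $|S^{3\eps}|\leq c|S^\eps|$. The Poisson sum has mean $O(\theta)$ by \eqref{eq:ub}. Its variance is $O(\theta^2+\varphi\eps^d)=O(\theta^2)$ by \eqref{eq:near} and proposition \ref{prop:mom}(a). It therefore tends to $0$ a.s. along the sequence defined by $\theta(\eps_n)=1/n$. We conclude by monotonicity in $\eps$, since $\varphi(\eps_{n+1})/\varphi(\eps_n)\to1$.
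\findemo

\noindent\textbf{Reductions} for theorems \ref{th:high} and \ref{th:low}. First, it is enough to work under $\N_0$. Indeed, let $t>0$. By \cite{ep1} and the Markov property at time $t/2$, the law of $X_t$ under $\P_\nu$ is equivalent to that of $Y_t$ under $\N_0[\,\cdot\,;Y_{t/2}\neq0]$. So the laws of the two processes after time $t$ are equivalent, with a density depending only on the state at time $t$. This change of measure preserves stochastic integrals over $(t,\infty)$, a.e. convergence and stable convergence.

Next, the range is compact and the extinction time is finite. By locality of stochastic integrals, we may assume that $f$ has bounded support, and stop all integrals at a fixed time $T>t$ (working on $\{Y_T=0\}$). From now on, constants may depend on $f$, $t$ and $T$.

Finally, for $t>0$ and $\eps$ small, lemma \ref{lem:u} shows that \eqref{eq:dec} applies to $\psi=f$. For $t=0$ we apply lemma \ref{lem:rep} only to $|y|\geq3\eps$. We then form $H_3$ with $f\ind_{B(0,3\eps)^c}$, and $H_1,H_2$ with $f$. This creates two additional terms in \eqref{eq:dec}. One is bounded by $c\varphi\eps^d$. The other is the stochastic integral of a function bounded by $c\,q*\ind_{B(0,3\eps)}$, whose norm is $O(\eps^{11/4})$ by scaling. Both are negligible in all that follows, and we drop them. In either case \eqref{eq:near} gives
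\begin{equation}\label{eq:H3}
\|H_3^A\|^2\leq c\,\varphi|A|,\qquad\|H_3\|^2\leq c\,\varphi\,\eps^d .
\end{equation}

\section{Proof of proposition \ref{prop:mom}}\label{sec:mom}

Define
\begin{align*}
&\Phi(z)=(1+|z|)^{-3},&&\Psi(z)=(1+|z|)^{-5/2}&&\text{if }d\geq5,\\
&\Phi(z)=(1+|z|)^{-7/4},&&\Psi(z)=(1+|z|)^{-3/2}&&\text{if }d=4.
\end{align*}
Then $(q+\tilde q)*\ind_\B\leq c\Phi$ and $\Phi+G[\Phi^2]\leq c\Psi$. For $d\geq5$ we also have $G[\Phi^2]\leq c\Phi$.

Let $\Lambda$ be a finite measure on $\R^+\times\R^d$. Let $\nu$ be its second marginal and $S=\supp\nu$. Under $\P_\Lambda$, let $(r_i,W^i)$ be the atoms of a Poisson measure with intensity $\int\Lambda(dr,dz)\,\delta_r\otimes\N_z$. Put
\[
O=\bigcup_i\range_{r_i}(W^i)^\eps,\qquad\mu=\sum_i\mu_{r_i}(W^i),
\]
and define $V$ and $D_\eps$ from $O$ and $\mu$. Under $\Q_z^s$ and given $\xi$, the pair $(\range_t^\eps,\mu_t)$ is of this form, with $\Lambda=4\int_0^s\delta_{((t-b)_+,\xi_b)}db$.

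Our bounds depend on $\Lambda$ through
\[
K=1+\nu(\Psi)+\sup_x\int_{B(0,3)}\frac{\nu(dz)}{|z-x|}+\eps^{2-d}|S^{3\eps}\cap\B|,
\]
which we assume finite. When $\nu=4\int_0^s\delta_{\xi_b}db$ for a Brownian motion $\xi$, we write $K_s$. By lemma \ref{lem:K}, for every $p\geq1$ and every starting point,
\begin{equation}\label{eq:K}
\|K_\infty\|_p\leq c_p\quad(d\geq5),\qquad\|K_s\|_p\leq c_p(1+s)^{1/4}\quad(d=4).
\end{equation}

We shall use the Poincar\'e inequality for Poisson measures \cite[chapter 18]{lp}. It states that the variance of a square integrable functional is at most the integral, against the intensity, of the expected square of the change caused by adding one atom.

\subsection{Upper bounds on the volume}
The argument that gave \eqref{eq:dec} and \eqref{eq:near}, with $Z_s\leq1$, gives for bounded $\psi\geq0$ with bounded support
\begin{equation}\label{eq:A}
\N_z[V(\psi)^2]\leq c\,G[(\bar u*\psi)^2](z)+c\,\eps^d\int\psi(y)^2u_\eps(t,z-y)\,dy.
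\end{equation}

\begin{lem}\label{lem:vol}
In the norm of $L^2(\P_\Lambda)$, for every $x$,
\[
\|\mu(\B)\|+\varphi\|V(\ind_\B)\|\leq cK,\qquad\|V(\ind_\B\,q(x-\cdot))\|\leq c\,\theta K\Phi(x).
\]
\end{lem}

\noindent\textbf{Proof.} The variable $\mu(\B)$ has mean at most $c\nu(\Phi)$ and variance at most $c\nu(G[\Phi^2])$. This gives its bound.

Let $U(y)=\int\Lambda(dr,dz)\,u_\eps(r,z-y)$, and define $\bar U$ in the same way from $\bar u$. Then $\P_\Lambda(y\notin O)=e^{-U(y)}$, and $U=\bar U$ outside $S^{3\eps}$. So for $\psi\geq0$,
\begin{equation}\label{eq:mean}
\E_\Lambda[V(\psi)]\leq\int_{S^{3\eps}}\psi+\nu(\bar u*\psi).
\end{equation}
Adding an atom increases $V(\psi)$ by the integral of $\psi\ind_{O^c}$ over the new neighborhood. Moreover
\begin{equation}\label{eq:Ue}
\int\Lambda(dr,dz)\,\E_\Lambda\Big[\int_{O^c}\psi(y)^2u_\eps(r,z-y)\,dy\Big]=\int\psi^2Ue^{-U}\leq\E_\Lambda[V(\psi^2)].
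\end{equation}
Hence \eqref{eq:A} and the Poincar\'e inequality give
\begin{equation}\label{eq:var}
\Var V(\psi)\leq c\,\nu\big(G[(\bar u*\psi)^2]\big)+c\,\eps^d\,\E_\Lambda[V(\psi^2)].
\end{equation}
For $\psi=\ind_\B$ we have $\bar u*\psi\leq c\eta\Phi$, and the bound on $V(\ind_\B)$ follows.

For the last bound, we claim that
\begin{equation}\label{eq:ker}
\bar u*\big(\ind_\B\,q(x-\cdot)\big)(w)\leq c\,\theta\,\Phi(x)\big[\Phi(w)+|w-x|^{-1}\ind_{\{|w|\leq2\}}\big].
\end{equation}
If $|x|\geq2$ or $|w|\geq2$, this follows from \eqref{eq:ub}. Otherwise we use the composition formula for Riesz kernels. For $d\geq5$ we apply it with $\bar u(y)\leq c\eps|y|^{-3}$. For $d=4$ we use that both $\varphi\bar u$ and $q$ are locally $O(|y|^{-9/4})$.

The potential at $z$ of the square of the bracket in \eqref{eq:ker} is at most $c\Psi(z)+c|z-x|^{-1}\ind_{\{|z|<3\}}$. By rearrangement,
\[
\int_{S^{3\eps}\cap\B}q(x-y)\,dy\leq c\,\Phi(x)\,|S^{3\eps}\cap\B|^{\kappa}\leq c\,\theta K\Phi(x),
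\]
with $\kappa=2/d$ for $d\geq5$ and $\kappa=7/16$ for $d=4$. The ball $B(x,\eps)$ contributes at most $c\eps^{7/4}\Phi(x)$ to $V(\ind_\B\,q(x-\cdot))$. The remaining function $\psi=\ind_{\B\setminus B(x,\eps)}q(x-\cdot)$ satisfies $\eps^d\int\psi^2\leq c\eps^{7/2}\Phi(x)^2$. We conclude by inserting these bounds in \eqref{eq:mean} and \eqref{eq:var}.
\findemo

\subsection{Proof of (a)}
By \eqref{eq:ub} we have $|H_1|\leq c\theta\Phi$, so $\|H_1\|^2\leq c\theta^2\Psi(z)$. By \eqref{eq:H2} and lemma \ref{lem:vol},
\[
\|H_2\|^2\leq c\,\theta^2\int_0^\infty\E_z[K_s^2\,\Phi(\xi_s)^2]\,ds,
\]
where $\xi$ is a Brownian motion started at $z$.

Let $d\geq5$ and $A=\int_0^\infty\Phi(\xi_s)^2ds$. The first two moments of $A$ are at most $c\Phi(z)$. So the integral above is at most $\|K_\infty^2\|_6\|A\|_{6/5}\leq c\Phi(z)^{5/6}=c\Psi(z)$.

Let $d=4$. Then $\|\Phi(\xi_s)^2\|_{9/8}\leq c(1+s)^{-7/4}$ and $\|K_s^2\|_9\leq c(1+s)^{1/2}$. So the integral is bounded.

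\subsection{Proof of (b)}
We first show that, for $|\psi|\leq\ind_\B$,
\begin{equation}\label{eq:C}
\|D_\eps(\psi)\|_{L^2(\P_\Lambda)}\leq c\,\theta\big(K^2+\nu(\Psi_*)^{1/2}\big).
\end{equation}

\textbf{The mean.} We have $|1-e^{-U}-\bar U|\leq\ind_{S^{3\eps}}+\bar U^2$. Together with \eqref{eq:ub} this gives
\[
|\E_\Lambda[D_\eps(\psi)]|\leq\varphi\,\eps^{d-2}K+\varphi\int_\B\bar U^2+c\,\theta\,\nu(\Phi).
\]
The middle term is at most $c$ times the integral of \eqref{eq:ker} against $\nu(dx)\nu(dw)$. So the mean is $O(\theta K^2)$.

\textbf{The variance.} Adding an atom $(r,W)$ changes $D_\eps(\psi)$ by
\[
D_\eps(\psi\ind_{O^c})(W)-C_0\,\mu_r(\psi\ind_O)(W),
\]
where the first term is computed with $t=r$. By (a) and \eqref{eq:near}, the second moment of the first term under $\N_z$ is at most
\[
c\,\theta^2\Psi_*(z)+c\,\varphi^2\eps^d\int_{\B\setminus O}u_\eps(r,z-y)\,dy .
\]
By \eqref{eq:Ue}, its total contribution is at most $c\theta^2\nu(\Psi_*)+c\varphi\eps^dK$. The second moment of the second term is at most $c\,G[(G\ind_{\B\cap O})^2](z)$. By lemma \ref{lem:vol}, its contribution is at most $c\theta^2K^2\nu(\Psi)$. This proves \eqref{eq:C}.

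\textbf{Conclusion.} For a fixed unit ball, (b) follows from lemma \ref{lem:vol}, \eqref{eq:C} and \eqref{eq:K}. For $B(x,\rho)$, condition on $\xi$, translate by $-x$ and dilate by $1/\rho$. The reversed path becomes a Brownian motion of duration $s/\rho^2$, and $\eps$ becomes $\eps/\rho$. The variables $V$ and $\mu_t$ produce the factors $\rho^d$ and $\rho^4$. This gives the bounds on $\mu_t$, and all the bounds for $d\geq5$.

For $d=4$, put $\lambda=\varphi(\eps)/\varphi(\eps/\rho)$ and $\ell=1+\log(1/\rho)$. The variable $D_\eps$ becomes $\rho^4[\lambda D_{\eps/\rho}+(\lambda-1)C_0\mu]$. Since $0\leq\varphi(\eps)-\varphi(\eps/\rho)\leq\log(1/\rho)$ and $\varphi\geq1$, we have
\[
\lambda\leq\ell,\qquad\eta(\eps/\rho)\leq\ell\,\eta,\qquad0\leq\lambda-1\leq\ell^2\eta .
\]
By \eqref{eq:K} and \eqref{eq:C}, the norm is at most $c\rho^3\ell^2\eta\leq c\eta\rho^{5/2}$.
\findemo

\section{Dimensions four and five}\label{sec:low}

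\noindent\textbf{Proof} of theorem \ref{th:low}. We may assume $f\geq0$. By \eqref{eq:dec},
\[
D_\eps(f)=\N_0[D_\eps(f)\mid\cf_t]+M\big((H_1-H_2+H_3)\ind_{(t,\infty)}\big),
\]
where the first term is absent if $t=0$.

First step: the stochastic integral. Let $H^*(s,x)=k*f(x)-C_0^2G(fm_s)(x)$. We show that
\begin{equation}\label{eq:rate}
\|\varphi(H_1-H_2+H_3)-H^*\|_{(t,T]}\leq c\,\eta^{3/4}.
\end{equation}
By \eqref{eq:u5} for $d=5$, and by \eqref{eq:k4} for $d=4$,
\begin{equation}\label{eq:k}
\sup|\varphi\,e_\eps(0)*f-k*f|\leq c\,\eta^{3/4}.
\end{equation}
This handles $H_1$, and \eqref{eq:H3} handles $H_3$. By \eqref{eq:H2}, the difference $\varphi H_2-C_0^2G(fm_s)(x)$ is the conditional expectation given $\cf_s$ of
\[
D_\eps(\psi_x)+C_0\,\mu_t\big(f\,e_\eps(0,x-\cdot)\big),\qquad\psi_x=\varphi f\,\bar u(x-\cdot).
\]
We apply proposition \ref{prop:mom}(b) and \eqref{eq:ub} on each shell. For $d=5$ the norm $\|\cdot\|_{(s)}$ of this variable is at most
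\[
c\sum_{\rho\geq3\eps}\rho^{-3}\eps\rho^3+c\sum_\rho\rho^4\min(\rho^{-3},\eps\rho^{-4})\leq c\,\eps L .
\]
For $d=4$ it is at most $c\eta\sum_\rho(\rho^{1/4}+\rho^{1/2})\leq c\eta$. This proves \eqref{eq:rate}.

Second step: the conditional expectation, when $t>0$. Let $U=u_\eps*Y_t$ and $\bar U=\bar u*Y_t$. Then
\[
\varphi\,\N_0[D_\eps(f)\mid\cf_t]=\varphi^2\int f(1-e^{-U})-\varphi\,C_0Y_t(Gf).
\]
Replacing $U$ by $\bar U$ costs at most $\varphi^2\int f\,\ind_{(\supp Y_t)^{3\eps}}$. This tends to $0$ a.e., by \eqref{eq:dip1}, the Borel--Cantelli lemma along $\eps=2^{-n}$, and monotonicity. After the replacement we are left with
\[
Y_t(\varphi\,e_\eps(0)*f)-\varphi^2\int f\,(\bar U-1+e^{-\bar U}).
\]
The first term tends to $Y_t(k*f)$ by \eqref{eq:k}. In the second, $\varphi\bar U\to C_0GY_t$ Lebesgue-a.e., and $\varphi\bar U\leq c\,q*Y_t$. The last function is a.e. locally square integrable, because
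\[
\N_0\Big[\int f\,(q*Y_t)^2\Big]=4\int_0^tds\int f\,P_s[(P_{t-s}q)^2]\leq c\int_0^t(t-s)^{-1/2}ds .
\]
By dominated convergence, $\varphi^2\int f(\bar U-1+e^{-\bar U})\to\frac12C_0^2\int f(GY_t)^2$.

Third step. Define $\eps_n$ by $\eta(\eps_n)=\eta_n=n^{-3/4}$, for $n$ large. The squares of the bounds \eqref{eq:rate} are summable along this sequence. So a.e., along $\eps_n$,
\[
V(f)=C_0\mu_t(f)\,\eta+\Gamma_t(f)\,\eta^2+o(\eta^2).
\]
As $V(f)$ is monotone in $\eps$ and $\eta_n-\eta_{n+1}=o(\eta_n^2)$, the expansion holds as $\eps\to0$.

It remains to prove the last assertion. Here $\theta=\eta$, so \eqref{eq:rate} and proposition \ref{prop:mom}(a) give $\|H^*\|_{(t,\infty)}<\infty$. Let $\int f>0$. Under $\Q^s_0$ and given $\xi$, the variable $G(fm_s)(x)$ is a non-trivial Poisson sum of nonnegative terms, so it is not constant. Therefore $\|H^*\|_{(t,\infty)}>0$. Thus $M(H^*\ind_{(t,\infty)})$ is a nonzero element of $L^2(\N_0)$, orthogonal to the square integrable functions of $Y_t$. It is therefore not a function of $Y_t$.
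\findemo

\section{Dimensions six and higher}\label{sec:high}

\subsection{A central limit theorem}
The next lemma applies to integrands that are close to functions of the snake near the point $(s,x)$. Its second step is the usual proof of stable convergence for continuous martingales, as in \cite[chapter IX]{js}.

\begin{lem}\label{lem:clt}
Let $J_\eps$ be predictable, with $\|J_\eps(s,x)\|_{(s)}^2\leq h(s)$ for some $h$ integrable on $(t,T)$. Let $v,C\geq0$. Assume that for each $s\in(t,T)$ and each $\delta\in(0,(s-t)/2]$ there are functions $F_\eps$ of $\omega^\delta$ such that, as $\eps\to0$,
\[
\|J_\eps(s,x)-f(x)F_\eps\|_{(s)}\to0,\quad\bE[F_\eps]\to0,\quad\bE[F_\eps^2]\to v,\quad\limsup\bE[F_\eps^4]\leq C.
\]
Then $M(J_\eps\ind_{(t,T]})$ converges stably to $2\big(v\int_t^TY_s(f^2)ds\big)^{1/2}\cn$.
\end{lem}

\noindent\textbf{Proof.} First step. Let $F$ be a function of $\omega^\delta$ with $\bE[F]=0$ and $\bE[F^2]\leq1$. Let $g$ be bounded and Lipschitz. We claim that
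\begin{equation}\label{eq:avg}
\N_0\Big[\Big|\int dl^s_\tau\,g(\hat W_\tau)F\Big|\Big]\leq c(g,s)\,\delta^{1/4}.
\end{equation}
Truncating $F$ at level $\delta^{-1/4}$ and centering it again costs $c\delta^{1/4}$. Replacing $g(\hat W_\tau)$ by $g(W_\tau(s-\delta))$ costs $c\delta^{1/2}$. What remains is a sum over the excursions of $W$ above level $s-\delta$. Given the snake below that level, they form a Poisson measure with intensity $\int Y_{s-\delta}(dz)\N_z$. Under $\N_z$ each term has mean $0$, and second moment at most $c\delta^{-1/2}\N_z[Y_\delta(1)^2]=4c\delta^{1/2}$. So the sum has second moment $O(\delta^{1/2})$. It vanishes outside $\{Y_s\neq0\}$, which has measure $1/(2s)$. This gives \eqref{eq:avg}.

If $g$ is only bounded and Borel, approximate it in $L^2(p_s(x)dx)$. The left side of \eqref{eq:avg} then still tends to $0$ with $\delta$, uniformly in $F$. Apply this to $F_\eps-\bE[F_\eps]$ and to $F_\eps^2-\bE[F_\eps^2]$. Let $\eps\to0$ and then $\delta\to0$. By dominated convergence in $s$, for every bounded deterministic $w(s,x)$,
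\begin{equation}\label{eq:brk}
\int_t^T|Y_s(w(s)J_\eps(s))|\,ds\to0,\qquad\int_t^T|Y_s(J_\eps(s)^2)-vY_s(f^2)|\,ds\to0
\end{equation}
in $L^1(\N_0)$.

Second step. The norm $\|J_\eps\|_{(t,a]}$ tends to $0$ as $a\downarrow t$, uniformly in $\eps$. So it is enough to treat $N^\eps_s=M(J_\eps\ind_{(a,s]})$ for a fixed $a>t$, under the finite measure $\N_0[\,\cdot\,;Y_a\neq0]$. Stop $N^\eps$ when its bracket reaches a level $A$. Then
\[
E^\eps=\exp\big(i\lambda N^\eps+\tfrac12\lambda^2\langle N^\eps\rangle\big)
\]
is a martingale, bounded uniformly in $\eps$.

Let $\Xi$ be the product of a bounded $\cf_a$-measurable variable and of $\exp(-\sum_jY_{s_j}(g_j))$, with finitely many $s_j>a$ and bounded $g_j\geq0$. Its conditional expectations satisfy $d\Xi_s=-\Xi_s\int w(s,x)M(ds,dx)$, where $w$ is a bounded solution of the log-Laplace equation. By \eqref{eq:brk}, $\langle E^\eps,\Xi\rangle_T\to0$ in $L^1$. Hence the integral of $E^\eps_T\,\Xi$ tends to that of $\Xi$. These variables $\Xi$ span a dense subspace of $L^2(\cf_\infty)$, so $E_T^\eps\to1$ weakly in $L^2$. By \eqref{eq:brk} again, $\langle N^\eps\rangle_T$ converges in measure to $A\wedge4v\int_a^TY_s(f^2)ds$. This gives the stable convergence of the stopped martingales, and we let $A\to\infty$.
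\findemo

\subsection{The time interval $(0,t]$}
Let $t>0$. We show that
\begin{align}
\|\eps^{-2}(H_1-H_2+H_3)-\gamma_dP_{t-s}f\|_{(0,t]}&\to0&&\text{if }d\geq7,\label{eq:in7}\\
\|\eps^{-2}(H_1-H_2+H_3)+6\pi^3P_{t-s}f_\eps\|_{(0,t]}&=O(1)&&\text{if }d=6.\label{eq:in6}
\end{align}
By \eqref{eq:green}, this accounts for the terms $X_t(f)$ and $X_t(f_\eps)$ in theorem \ref{th:high}. Write $r=t-s$.

\textbf{The term $H_3$.} We have $(1-Z_t(y))^2\leq\ind_{\{Y_t(B(y,3\eps))>0\}}+\min(1,c\eta GY_t(y))^2$. By \eqref{eq:dip1} and dominated convergence, $\int f(y)^2\,\N_0[(1-Z_t(y))^2]dy=o(\eta)$. So $\|H_3\|_{(0,t]}=o(\eps^2)$ by \eqref{eq:near}.

\textbf{The term $H_2$.} By \eqref{eq:H2}, lemma \ref{lem:u} and proposition \ref{prop:mom}(b),
\[
\eps^{-2}\|H_2(s,x)\|_{(s)}\leq c\,\eps^{d-6}\Big(1+\sum_{\rho\geq3\eps}\rho^4(\rho+\sqrt r)^{2-d}\Big).
\]
For $d\geq7$ this is bounded, and it tends to $0$ for each $r>0$. For $d=6$ it is at most $c(1+|\log r|)$.

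\textbf{The term $H_1$ for $d\geq7$.} By scaling, $\eps^{-2}H_1(s,x)=\int f(x-\eps y)\,e_1(r/\eps^2,y)\,dy$. By \eqref{eq:u5} and \eqref{eq:short}, the functions $e_1(R)$, $R\leq1$, are bounded in $L^1(\R^d)$. By lemma \ref{lem:u}, $\int u_1(a,y)^2dy\leq ca^{2-d/2}$, which is integrable on $(1,\infty)$. Formula \eqref{eq:duh} then shows that $e_1(R)$ is bounded in $L^1$, and that $\|e_1(R)-\gamma_dp_R\|_{L^1}\to0$ as $R\to\infty$, where
\begin{equation}\label{eq:gam}
\gamma_d=\int\big(u_1(1,y)-C_0P_1G(y)\big)dy-2\int_1^\infty da\int u_1(a,y)^2dy .
\end{equation}
Hence $\eps^{-2}H_1\to\gamma_dP_rf$ boundedly, and \eqref{eq:in7} follows.

\textbf{The term $H_1$ for $d=6$.} Recall that the unit sphere has area $\pi^3$. By \eqref{eq:u5} and \eqref{eq:short}, uniformly in $x$ and $r\leq\eps^2$,
\begin{equation}\label{eq:e6}
\eps^{-2}e_\eps(r)*f=12\pi^3f_\eps+O(1).
\end{equation}
So the interval $r\leq\eps^2$ contributes $O(\eps L)$ to \eqref{eq:in6}.

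Let $r\geq\eps^2$. By lemma \ref{lem:u}, replacing $\bar u(r)$ by $u_\eps(r)$ changes $\eps^{-2}H_1$ by $O(1)$. The same lemma gives
\[
(\varphi u_\eps(a,y))^2=(C_0P_aG(y))^2+O\big(\eps(|y|+\sqrt a)^{-9}\big),\qquad a\geq\eps^2.
\]
Formula \eqref{eq:duh} therefore yields
\[
\eps^{-2}H_1=12\pi^3P_{r-\eps^2}f_\eps-2C_0^2\int_{\eps^2}^rP_{r-a}\big[(P_aG)^2*f\big]da+O(1).
\]
We have $\int(P_aG)^2=1/(32\pi^3a)$ and $\|p_{r-a}-p_r\|_{L^1}\leq ca/r$. So we can replace $P_{r-a}$ and $P_{r-\eps^2}$ by $P_r$, at a cost $O(1+L\eps^2/r)$.

By scaling, $\int_0^\infty P_aG(y)^2da=c_*|y|^{-6}$ for some $c_*$. Using $P_aG(y)\leq c(|y|+\sqrt a)^{-4}$, we see that $\int_{\eps^2}^r(P_aG)^2da$ is at bounded $L^1$ distance from $c_*|y|^{-6}\ind_{\{\eps<|y|<\sqrt r\}}$. Comparing the two integrals gives $c_*=1/(16\pi^6)$. Since $2C_0^2c_*\pi^3=18\pi^3$, we get
\[
\eps^{-2}H_1=(12-18)\pi^3P_rf_\eps+O(1+|\log r|+L\eps^2/r).
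\]
The error is bounded in $L^2((\eps^2,t),dr)$, which proves \eqref{eq:in6}.

\subsection{Proof of theorem \ref{th:high} (i)}
Under $\bP$, set
\[
\cz_\eps^\delta(y)=\prod_{a_i\leq\delta}Z_{a_i}(y)(W^i),\qquad\cz=\cz_1^\infty,
\]
where the factors are computed with $t=0$ and radius $\eps$. For $n\geq3$ let $u^n(y)=u_1(y)\ind_{\{|y|\geq1+1/n\}}$, and
\begin{align*}
\ch_n&=\int_{|y|\leq n}\big[\cz(y)u^n(y)-C_0G(y)\big]dy,\\
H^n_\eps(s,x)&=\int_{|y|\leq n}f(x+\eps y)\big[Z_s(x+\eps y)u^n(y)-C_0G(y)\big]dy.
\end{align*}
Both are bounded by a constant depending on $n$.

For $s>t$ and $x\in\supp Y_s$, the function $Z_s$ vanishes on $B(x,\eps)$. So the difference $\eps^{-2}(H_1-H_2+H_3)-H_\eps^n$ consists of the following pieces, whose norms on $(t,T]$ we bound.
\begin{itemize}
\item The part of $\eps^{-2}H_3$ coming from $1\leq|y|<1+1/n$. Its norm is at most $cn^{-1/2}$ by \eqref{eq:H3}.
\item The part of $\eps^{-2}H_1$ coming from $|y|>n$. It is bounded by $cn^{6-d}$, by \eqref{eq:u5}.
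\item The part of $\eps^{-2}H_2$ coming from $|y|>n$. By proposition \ref{prop:mom}(b), its norm is at most $c\eps^{d-6}\sum_{\rho\geq n\eps}\rho^{6-d}\leq cn^{6-d}$, provided $n\eps\leq1$.
\item When $t=0$, a term bounded by $c_n\ind_{\{|x|\leq6\eps\}}$, whose norm tends to $0$.
\end{itemize}
Thus
\begin{equation}\label{eq:trunc}
\limsup_{\eps\to0}\|\eps^{-2}(H_1-H_2+H_3)-H_\eps^n\|_{(t,T]}\leq c\,n^{-1/2}.
\end{equation}

We apply lemma \ref{lem:clt} to $J_\eps=H_\eps^n-\bE[\ch_n]f$, with
\[
F_\eps=\int_{|y|\leq n}\big[\cz_\eps^\delta(\eps y)u^n(y)-C_0G(y)\big]dy-\bE[\ch_n].
\]
By scaling, $\cz^\delta_\eps(\eps\,\cdot)$ has the law of $\cz_1^{\delta/\eps^2}$, which decreases to $\cz$. So the moment conditions hold with $v=\Var\ch_n$. Under $\Q_0^s$, the difference $\cz_\eps^\delta(\eps y)-Z_s(x+\eps y)$ lies in $[0,1]$. Its conditional mean given $\beta$ is at most $4\int_\delta^su_\eps(\beta_a-\eps y)da$. This tends to $0$ a.s., since $\beta$ does not return to $0$. Finally, $x$ is a.s. a Lebesgue point of $f$. Hence $\|J_\eps-fF_\eps\|_{(s)}\to0$, and the lemma applies.

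The same approximation lets us pass to the limit $\eps\to0$ in the first and third bounds of the list, restricted to compact shells in $\{|y|>1\}$ and with some $f$ such that $\int f^2>0$. By monotone convergence,
\[
\Big\|\int_{1<|y|<1+1/n}\cz u_1\Big\|_{L^2(\bP)}+\Big\|\int_{|y|>n}(1-\cz)u_1\Big\|_{L^2(\bP)}\leq c\,n^{-1/2}.
\]
So $\ch_n$ converges in $L^2(\bP)$ to the a.s. absolutely convergent integral
\[
\ch=\int\big[\cz(y)u_1(y)\ind_{\{|y|>1\}}-C_0G(y)\big]dy .
\]
We now combine \eqref{eq:in7}, \eqref{eq:trunc} and lemma \ref{lem:clt}, and let $n\to\infty$. This gives (i), with
\begin{equation}\label{eq:alp}
\alpha_d=\bE[\ch],\qquad\varsigma_d^2=4\Var\ch .
\end{equation}

It remains to see that $\ch$ is not constant. Let $N$ be the number of atoms such that $a_i\in[1,2]$ and $Y_{a_i}(W^i)\neq0$. It is a Poisson variable with mean $2\log2$. Let $\ch'$ be computed without these atoms. Then $\ch'$ is independent of $N$, and $\ch=\ch'$ on $\{N=0\}$. If $\ch$ were constant, we would thus have $\ch=\ch'$ a.s. But each of these atoms multiplies $\cz(y)$ by a factor smaller than $1$, for every $y$. Also $\int_{|y|>1}\cz u_1=\infty$, because $\int G=\infty$. So $\ch<\ch'$ on $\{N\geq1\}$, a contradiction.
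\findemo

\subsection{Proof of theorem \ref{th:high} (ii)}
Here $d=6$, $G(y)=|y|^{-4}/(2\pi^3)$ and $G_2:=G*G=|y|^{-2}/(4\pi^3)$. Put $\kappa(y)=|y|^{-4}\ind_{\{\eps<|y|<1\}}$.

First step: reduction to the occupation measure. Let $s>t$. By \eqref{eq:H3}, $\eps^{-2}\|H_3\|=O(1)$. The term $H_1$ is given by \eqref{eq:e6}. By \eqref{eq:H2}, $\eps^{-2}H_2$ is the conditional expectation of $D_\eps(\psi_x)+C_0\mu_t(\psi_x)$. Proposition \ref{prop:mom}(b) and \eqref{eq:u5} give
\begin{gather*}
\|D_\eps(\psi_x)\|_{(s)}\leq c\sum_{\rho\geq3\eps}\eps/\rho\leq c,\\
\|\mu_t(\psi_x-6f\kappa(\cdot-x))\|_{(s)}\leq c+c\sum_{\rho\geq\eps}(\eps/\rho)^2\leq c .
\end{gather*}
Define
\[
J_\eps(s,x)=L^{-1/2}\big[m_s(f\kappa(\cdot-x))-f_\eps(x)\big].
\]
Since $6C_0=72\pi^3$, we have shown that
\[
\big\|\eps^{-2}(H_1-H_2+H_3)+60\pi^3f_\eps+72\pi^3\sqrt L\,J_\eps\big\|_{(t,T]}=O(1).
\]
In view of \eqref{eq:in6}, it is enough to check the hypotheses of lemma \ref{lem:clt} with $v=1$.

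Second step: moments under $\bP$. Let $\psi=g\kappa$ with $g$ bounded. Set
\[
\Sigma(\psi)=\sum_{a_i\leq\delta}m_{a_i}(\psi)(W^i)-4G_2\psi(0)+4G_2\psi(\beta_\delta),
\]
where $m_a$ is computed with $t=0$. We have $\N_z[m_a(\psi)]=G\psi(z)$, and $\N_z[m_a(\psi)^2]=4\int_0^aP_b[(G\psi)^2](z)db$ by \eqref{eq:green}. By It\^o's formula, $\Sigma(\psi)$ is the sum of $4\int_0^\delta\nabla G_2\psi(\beta_a)\cdot d\beta_a$ and of the Poisson sum compensated given $\beta$. So $\Sigma(\psi)$ is centered, and $\bE[\Sigma(\psi)^2]=\int_0^\delta\chi(a)da$ with
\[
\chi(a)=16\,P_a[|\nabla G_2\psi|^2](0)+16\int_a^{2a}P_b[(G\psi)^2](0)\,db .
\]

Let $w(z)=(|z|+\eps)^{-2}(1+|z|)^{-2}$. Direct integration gives
\[
|G\psi|+|\nabla G_2\psi|^2\leq cw,\qquad G[w^2]\leq cw,\qquad\sup Gw\leq cL .
\]
Recall (appendix of \cite{de}) that $\N_z[\mu_0(\kappa)^p]=p!\,h_p(z)$, where $h_1=G\kappa$ and $h_p=2\sum_{0<j<p}G[h_jh_{p-j}]$. It follows that $\N_z[|m_a(\psi)|^p]\leq cw(z)$ for $1\leq p\leq4$. Let $A=\int_0^\infty w(\beta_a)da$, so that $\bE[A^2]\leq cL^2$. The Burkholder inequality and the fourth moment formula for Poisson sums give
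\begin{equation}\label{eq:four}
\bE[\Sigma(\psi)^4]\leq c\,\bE[A+A^2]\leq cL^2,
\end{equation}
uniformly in $\delta$.

We also have $\chi(a)\leq c/(a+\eps^2)$. Suppose that $0$ is a Lebesgue point of $g$. Let $a\to0$ with $\eps^2/a\to0$. By scaling and dominated convergence,
\[
a\,G\psi(\sqrt a\,z)\to\frac{g(0)}{2|z|^2},\qquad\sqrt a\,\nabla G_2\psi(\sqrt a\,z)\to-\frac{g(0)\,z}{4|z|^2},
\]
with bounds $c|z|^{-2}$ and $c|z|^{-1}$. The two limits are identified from $-\frac12\Delta|z|^{-2}=2|z|^{-4}$ and $\Delta\log|z|=4|z|^{-2}$. Since $\bE|\beta_1|^{-2}=1/4$ and $\bE|\beta_1|^{-4}=1/8$, we get $a\chi(a)\to(\frac14+\frac14)g(0)^2$. Integrating over $a$, for each fixed $\delta$,
\begin{equation}\label{eq:two}
L^{-1}\bE[\Sigma(g\kappa)^2]\to g(0)^2 .
\end{equation}

Third step. Take $F_\eps=L^{-1/2}\Sigma(\kappa)$. The moment conditions of lemma \ref{lem:clt} hold by \eqref{eq:four} and \eqref{eq:two}. Work under $\Q_0^s$, with $\delta\leq(s-t)/2$. Since $f_\eps(x)=4G_2[f(x+\cdot)\kappa](0)$, we can write
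\[
\sqrt L\,J_\eps=\Sigma(f(x+\cdot)\kappa)+R,
\]
where
\[
|R|\leq c\,G_2\kappa(\beta_\delta)+c\sum_{\delta<a_i\leq s}m_{a_i}(\kappa)(W^i).
\]
We have $G_2\kappa(z)\leq c(1+\log_+(1/|z|))$. Given $\beta$, the last sum has mean and variance at most $c\int_\delta^s|\beta_a|^{-2}da$. Hence $\|R\|_{(s)}\leq c(1+|\log\delta|)$.

Given $\omega^\delta$, the point $x$ has density $p_{s-\delta}(x+\beta_\delta)$. As $\delta\leq s-\delta$, a Gaussian computation gives $\int\bE[p_{s-\delta}(x+\beta_\delta)^2]^{1/2}dx\leq c$. By the Cauchy--Schwarz inequality and \eqref{eq:four}, $\|\Sigma(f(x+\cdot)\kappa)\|_{(s)}^2\leq cL$. The choice $\delta=(s-t)/2$ then gives the domination, with $h(s)=c(1+\log^2(s-t))$.

Finally, fix $s$ and $\delta$. The density of $x$ is bounded, so
\[
\|J_\eps-fF_\eps\|_{(s)}^2\leq\frac{c(s)}L\int\bE\big[\Sigma\big((f(x+\cdot)-f(x))\kappa\big)^2\big]dx+o(1).
\]
The integrand is $O(L)$ and vanishes outside a fixed bounded set. By \eqref{eq:two} it is $o(L)$ at each Lebesgue point of $f$. So the right side tends to $0$.
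\findemo

\section{The support of ISE}\label{sec:ise}

Conditioning on $\sigma=1$ is singular, so theorem \ref{th:ise} needs a further argument. Recall that $\N_0=c\int_0^\infty r^{-3/2}\N_0^{(r)}dr$, and that the laws $\N_0^{(r)}$ are obtained from each other by scaling.

Choose a level $h$ and an excursion of $W$ above this level, starting at time $\tau$. Let $W''$ be this excursion, translated to the origin. Let $W'$ be the snake that remains when the excursion is deleted. With obvious notation, $\sigma=\sigma'+\sigma''$ and
\begin{equation}\label{eq:I}
|\range^\eps|=|\range'^\eps|+|\range''^\eps|-I_\eps,\qquad I_\eps=|(\range'-\hat W'_\tau)^\eps\cap\range''^\eps| .
\end{equation}
The excursions above level $h$ form a Poisson measure with intensity $dl^h_\tau\,\N_{\hat W_\tau}$, and $\int dh\,dl^h_\tau=d\tau$. So Mecke's formula gives
\begin{equation}\label{eq:glue}
\N_0\Big[\int dh\sum F(W',\tau,W'')\Big]=\int\N_0(dW')\int_0^{\sigma'}d\tau\int\N_0(dW'')\,F(W',\tau,W''),
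\end{equation}
where the sum runs over the excursions above $h$. We disintegrate in $\sigma$ and use scaling. Under $\N_0^{(1)}$, the same identity then holds with right side
\begin{equation}\label{eq:glue1}
c\int_0^1\frac{dr}{(r(1-r))^{3/2}}\int\N_0^{(1-r)}(dW')\int_0^{1-r}d\tau\int\N_0^{(r)}(dW'')\,F(W',\tau,W'').
\end{equation}

\medskip
\noindent\textbf{Proof} of theorem \ref{th:ise} for $d\geq6$. Let $\Delta_\eps=(\varphi|\range^\eps|-C_0\sigma)/b_\eps$. Since $\Theta_0(1)=0$ and $Y_0=0$, theorem \ref{th:high} shows that $\Delta_\eps\to\varsigma_d\sqrt\sigma\,\cn$ stably under $\N_0$.

First step. We show that for all $r,A>0$,
\begin{equation}\label{eq:hit}
\N_0^{(r)}[y\in\range^\eps;\ \sup\zeta\leq A]\leq c(r,A)\,(1\wedge\eps/|y|)^{d-4}.
\end{equation}
By time reversal it is enough to consider the part of the range visited before time $r/2$. The law of $W$ up to that time has a bounded density with respect to its law under $\N_0[\,\cdot\,;\sigma>r/2]$. If $\sigma>r/2$ and $\zeta\leq A$ on $[0,r/2]$, then $\int_0^AY_s(1)ds\geq r/2$. So the left side of \eqref{eq:hit} is at most $c\int_0^A\Q_0^s[y\in\range^\eps]ds$. By section \ref{sec:spine} and \eqref{eq:ub}, for $|y|\geq\eps$,
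\[
\Q_0^s[y\in\range^\eps]\leq(3\eps/|y|)^{d-2}+4G\bar u(y)\leq c(\eps/|y|)^{d-4}.
\]

Now fix $r$ and $\tau$, and let $W'$, $W''$ be independent with laws $\N_0^{(1-r)}$ and $\N_0^{(r)}$. By invariance under re-rooting \cite{lw}, $\range'-\hat W'_\tau$ has the law of $\range'$. Consider the event where the heights of the two snakes (the first one re-rooted) and the diameters of their ranges are at most $A$. Its probability tends to $1$ as $A\to\infty$. By \eqref{eq:hit}, the expectation of $I_\eps$ on this event is at most
\[
c\int_{|y|\leq A+1}(1\wedge\eps/|y|)^{2d-8}dy .
\]
This is $O(\eps^4)$ for $d=6$ and $O(\eps^{d-1})$ for $d\geq7$. In both cases, $\varphi I_\eps/b_\eps\to0$ in probability.

Second step. Fix $\delta\in(0,1)$. Given $W$ with law $\N_0^{(1)}$, choose a level and an excursion according to the normalized measure $\sigma''\ind_{\{\sigma''\leq\delta\}}\,dh\sum$. The law of $(W',\tau,W'')$ is absolutely continuous with respect to the measure \eqref{eq:glue1}. By \eqref{eq:I} and the first step,
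\[
\Delta_\eps(W)-\Delta_\eps(W')-\Delta_\eps(W'')\to0\quad\text{in probability.}
\]
The laws of $W'$ and of $W''$ are each absolutely continuous with respect to $\N_0$. By stable convergence, $\Delta_\eps(W')$ and $\Delta_\eps(W'')$ converge in law, to $\varsigma_d\sqrt{\sigma'}\cn$ and $\varsigma_d\sqrt{\sigma''}\cn$ respectively. As $\sigma''=1-\sigma'\leq\delta$, we obtain
\[
\limsup_{\eps\to0}\big|\N_0^{(1)}[e^{i\lambda\Delta_\eps}]-e^{-\lambda^2\varsigma_d^2/2}\big|\leq|\lambda|\varsigma_d\sqrt\delta+\tfrac12\lambda^2\varsigma_d^2\,\delta .
\]
We conclude by letting $\delta\to0$.
\findemo

\noindent\textbf{Proof} of theorem \ref{th:ise} for $d=4,5$. The existence of a finite limit $\Gamma=\lim\varphi(\varphi|\range^\eps|-C_0\sigma)$ is a scale invariant event. Indeed, a dilation of the range by $\lambda$ changes $\Gamma$ into $\lambda^3\Gamma$ if $d=5$, and into $\lambda^4(\Gamma-C_0\sigma\log\lambda)$ if $d=4$. By theorem \ref{th:low} this event holds $\N_0$-a.e. Hence it holds $\N_0^{(1)}$-a.s.

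Suppose that $\Gamma$ is $\N_0^{(1)}$-a.s. equal to a constant $c_1$. Then $\Gamma=g(\sigma)$ under $\N_0$, where $g(r)=c_1r^{3/4}$ if $d=5$ and $g(r)=c_1r-\frac14C_0r\log r$ if $d=4$. By \eqref{eq:I} and \eqref{eq:glue}, for a.e. $(W',\tau)$,
\[
\varphi^2I_\eps\to g(\sigma')+g(\sigma'')-g(\sigma'+\sigma''),\qquad\N_0(dW'')\text{-a.e.}
\]
The integral of this limit against $\N_0(dW'')$ is a finite function $\iota(\sigma')$.

Let $x=\hat W'_\tau$. Let $0\leq\chi\leq1$ be continuous, with compact support not containing $x$, and put $\psi_\eps=\varphi\chi\ind_{\range'^\eps}$. Computing $V$ for the snake $x+W''$, we have $\varphi V(\psi_\eps)\leq\varphi^2I_\eps$. By \cite{de}, the measures $\varphi\ind_{\range'^\eps}dy$ converge weakly to $C_0\mu_0'$. Hence
\[
\N_x[\varphi V(\psi_\eps)]=\int\psi_\eps(y)\,\varphi u_\eps(x-y)\,dy\to C_0^2\,G(\chi\mu'_0)(x).
\]

By \eqref{eq:A}, the second moment of $\varphi V(\psi_\eps)$ is at most $cG[(q*\psi_\eps)^2](x)+o(1)$. In this bound we may replace $\chi$ by $\ind_{B(0,R)}$, with $R$ a large integer. By lemma \ref{lem:vol}, the expectation of the resulting potential under $\Q^s_0(dW',d\tau)$ is bounded in $\eps$. By Fatou's lemma, for a.e. $(W',\tau)$ the second moments are thus bounded along a subsequence. Moreover the variables $V(\psi_\eps)$ vanish outside a fixed event of finite measure. By uniform integrability, $\iota(\sigma')\geq C_0^2G(\chi\mu_0')(x)$.

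By proposition \ref{prop:mom}(b), $\mu'_0$ has no atom at $x$. Letting $\chi$ increase to $\ind_{\R^d\setminus\{x\}}$ gives
\[
\iota(\sigma')\geq c\,\sigma'(\operatorname{diam}\range')^{2-d}\quad\text{a.e.}
\]
So for some $r$, the diameter of the range is bounded away from $0$ under $\N_0^{(r)}$. This is impossible. Given $\zeta$, the process $\hat W$ is continuous, centered and Gaussian, so it stays in any ball around $0$ with positive probability.
\findemo

\section{Appendix}

\subsection{Estimates on the function $u_\eps$}
We begin with $d=4$. Let $v(\ell)=|x|^2u_1(x)$ for $|x|=e^\ell$. It is shown in the appendix of \cite{de} that $w(s)=v((s-\log2)/2)$ satisfies $w\sim1/s$ and $w'=-w^2+2w^3+O(w^4)$. Thus $(1/2v)'=1-2v+O(v^2)$. A first integration gives $1/2v=\ell+O(\log\ell)$. A second one shows that there is a constant $b$ such that, for $\ell\geq\log3$,
\begin{equation}\label{eq:u4}
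\frac1{2v(\ell)}=\ell-\log\ell+b+O\Big(\frac{\log(2\ell)}\ell\Big).
\end{equation}

Let $|x|\geq3\eps$, $\lambda=\log|x|$, $\ell=L+\lambda$ and $N=1/(2v(\ell))$. Then $\varphi u_\eps(x)=\varphi/(2|x|^2N)$. We have $1/N\leq c/\ell\leq c\eta(1+|\lambda|)$, and by \eqref{eq:u4},
\[
|N-\varphi|\leq c(1+|\lambda|),\qquad N-\varphi=\lambda+b+O\big(\eta^{3/4}(1+|\lambda|)^2\big).
\]
We insert these bounds in $\varphi/N-1=-(N-\varphi)/N=-\eta(N-\varphi)+\eta(N-\varphi)^2/N$. This gives
\begin{equation}\label{eq:k4}
\begin{gathered}
\varphi u_\eps(x)\leq c|x|^{-2}(1+\lambda_-),\qquad|e_\eps(0,x)|\leq c\eta|x|^{-2}(1+|\lambda|)^2,\\
|\varphi e_\eps(0,x)-k(x)|\leq c\eta^{3/4}|x|^{-2}(1+|\lambda|)^3,
\end{gathered}
\end{equation}
where the first bound uses $L/\ell\leq1+\lambda_-$.

Now let $d\geq4$. For $r\leq\eps^2$ and $|x|\geq3\eps$, \eqref{eq:dip2} and the Gaussian bound on $p_a$ give
\begin{equation}\label{eq:short}
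\eps^2\,|u_\eps(x)-u_\eps(r,x)|+\eps^{d-2}\,|G(x)-P_rG(x)|\leq c\,e^{-|x|^2/9\eps^2}.
\end{equation}
The function $u_\eps(\eps^2,\cdot)$ is bounded by $1/(2\eps^2)$. By the Markov property, for $r\geq\eps^2$,
\begin{equation}\label{eq:duh}
u_\eps(r)=P_{r-\eps^2}\,u_\eps(\eps^2)-2\int_{\eps^2}^rP_{r-a}[u_\eps(a)^2]\,da .
\end{equation}

\begin{lem}\label{lem:u}
Let $\rho=|x|+\sqrt r$. If $|x|\geq3\eps$ or $r\geq\eps^2$, then
\[
\varphi\,u_\eps(r,x)\leq c\,q(\rho),\qquad|\varphi\,u_\eps(r,x)-C_0P_rG(x)|\leq c\,\theta\,\tilde q(\rho).
\]
For $d\geq5$ this holds for every $\eps>0$, by scaling.
\end{lem}

\noindent\textbf{Proof.} For $r=0$, use \eqref{eq:u5} or \eqref{eq:k4}. For $r\leq\eps^2$ and $|x|\geq3\eps$, use in addition \eqref{eq:short}. For $r=\eps^2$ and $|x|<3\eps$, use $u_\eps(\eps^2,x)\leq1/(2\eps^2)$.

Let $r>\eps^2$ and write $\rho_a=|\cdot|+\sqrt a$. For $0<j<d$ we have $P_{r-a}[\rho_a^{-j}]\leq c\rho_r^{-j}$. With \eqref{eq:duh}, this gives the first bound. For $0<j\leq d-1$, the inequality $\rho_a^{-j-2}\leq a^{-3/4}\rho_a^{-j-1/2}$ then gives
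\[
\int_0^rP_{r-a}[\rho_a^{-j-2}]\,da\leq c\rho_r^{-j}.
\]
By the first bound, $\varphi u_\eps(a)^2\leq c\eta\,q(\rho_a)^2\leq c\theta\rho_a^{-2}\tilde q(\rho_a)$ for $a\geq\eps^2$. The second bound follows by subtracting $C_0P_rG=P_{r-\eps^2}[C_0P_{\eps^2}G]$ from $\varphi$ times \eqref{eq:duh}.
\findemo

To get \eqref{eq:ub} for $|x|<3\eps$, note that there $P_rG\leq G\leq c\eps|x|^{1-d}$.

\subsection{Moments of $K_s$}

\begin{lem}\label{lem:K}
The bounds \eqref{eq:K} hold uniformly in $\eps$ and in the starting point.
\end{lem}

\noindent\textbf{Proof.} We use Kac's moment bound. The $p$-th moment of $\int_0^sg(\xi_a)da$ is at most $p!$ times the $p$-th power of the supremum of its mean over all starting points. Ordering the hitting times of $p$ balls gives the same bound for the volume of a Wiener sausage inside $\B$.

We have $\sup P_a\Psi\leq c(1+a)^{-5/4}$ if $d\geq5$, and $\sup P_a\Psi\leq c(1+a)^{-3/4}$ if $d=4$. This handles $\nu(\Psi)$. The mean of $|S^{3\eps}\cap\B|$ is at most $\sup_z\int_\B(3\eps/|y-z|)^{d-2}dy\leq c\eps^{d-2}$. This handles the last term of $K$.

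The total time spent by $\xi$ in a dyadic cube $Q$ of side $2^{-j}$ has $L^p$ norm at most $c_p4^{-j}$. So the maximum of $\nu(Q)$ over the cubes of this size that meet $B(0,3)$ has $L^p$ norm at most $c_p2^{-j(2-d/p)}$. The supremum in the definition of $K$ is at most $c\sum_{j\geq0}2^j\max_Q\nu(Q)$. This series converges in $L^p$ for $p>d$.
\findemo

\end{document}
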